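\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\begin{document}

\title{Exact fast transport with spin flip of spin-orbit-coupled spin-1 Bose-Einstein condensates in the Thomas-Fermi limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We design shortcuts to adiabaticity that transport a spin-orbit-coupled spin-1 condensate, flip its spin, and become exact in the Thomas-Fermi limit of strong repulsion. The only controls are the trap position and the spin-orbit-coupling strength. Starting from the one-dimensional Gross-Pitaevskii equation with ferromagnetic interactions, we prove that the fidelity in this limit is set by an infinite family of phonon modes, and we show how to cancel all of them. Without a transverse Zeeman potential, an explicit pulse does so in any time longer than $\sqrt2\pi/\omega$, where $\omega$ is the trap frequency. No pulse does so in a shorter time, and no polynomial pulse does so in any time. We also give a single protocol that is exact for both the ideal gas and the Thomas-Fermi condensate. Finally, we prove that exact protocols of any duration above $\sqrt2\pi/\omega$ exist for every value of the transverse Zeeman potential.
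\end{abstract}

\maketitle

\section{INTRODUCTION}

Spin-orbit coupling (SOC) makes it possible to rotate a spin by moving the particle that carries it. For an electron in a harmonic quantum dot this problem is exactly solvable, even when the dot position and the SOC strength both depend on time \cite{Cadez13,Cadez14}. The same Hamiltonian is available for neutral atoms, where synthetic SOC has been realized \cite{Lin}, made tunable \cite{Jimenez,Luo}, and extended to spin-1 Bose-Einstein condensates (BECs) \cite{Luo,Campbell}.

Shortcuts to adiabaticity (STA) \cite{RMP} turn this solution into a design tool. Fast transport with spin flip was inversely engineered for spin 1/2 by Chen \textit{et al.} \cite{Chen18}, and for spin 1 by Xu, Chen, and Chen \cite{Xu}, who also treated splitting. These protocols are exact when the interactions and the transverse Zeeman potential both vanish. The simulations in Ref.~\cite{Xu} show that each of the two terms lowers the fidelity, and both strong nonlinearity and the optimization against the transverse potential are left there for future work. The standard ways of including interactions in STA do not close this gap. Rigid transport \cite{Dobson,Torrontegui} and scaling solutions \cite{Muga} do not describe spin components that slide through each other, while variational \cite{Huang} and two-level \cite{Ban} descriptions retain only a few degrees of freedom. A strongly repulsive condensate has infinitely many low-lying modes \cite{Stringari,Menotti}, and an exact shortcut must leave all of them at rest.

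In this paper, we remove both restrictions for transport with spin flip, in the Thomas-Fermi (TF) limit and with the same two controls. We prove that unit fidelity can be reached over any distance, for any transverse potential, and in any time longer than
\begin{equation}
t_c=\sqrt2\,\pi/\omega .
\end{equation}
At zero transverse potential the pulse is explicit, and the threshold $t_c$ is sharp. To our knowledge, these are the first protocols for this task whose fidelity provably tends to one at strong interaction and fixed SOC strength.

Several ingredients have precedents. The hydrodynamics of spin-orbit-coupled BECs was developed in Ref.~\cite{Martone}. The TF spectrum and the linear-wave regime of scalar condensates were studied rigorously in Refs.~\cite{Gallo,Bethuel}. Designing STA through zeros of a Fourier transform goes back to Ref.~\cite{Fourier}. Moment problems, alone or combined with an implicit function argument, are established tools of control theory \cite{Gueye,Beauchard,Cannarsa}, and a minimal control time set by sound propagation was estimated for box traps in Ref.~\cite{Box}.

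The paper is arranged as follows. Section~\ref{prelim} gives the model and its TF limit. In Sec.~\ref{inverse} we construct the pulse and determine the minimal time. Section~\ref{compare} compares the result with protocols designed for the ideal gas, Sec.~\ref{zeeman} includes the transverse potential, and Sec.~\ref{concl} concludes. The TF limit is proved in the Appendix.

\section{PRELIMINARIES}
\label{prelim}

We set $m=\hbar=\omega=1$ and normalize the spinor $\Psi$ to one. It obeys the Gross-Pitaevskii equation (GPE)
\begin{align}
i\partial_t\Psi=\Big[&\frac{p^2}{2}+\frac{(x-x_0(t))^2}{2}+\alpha(t)pF_z+\Omega F_x\nonumber\\
&+c_0\rho+c_2\bm M\cdot\bm F\Big]\Psi ,
\label{GPE}
\end{align}
where $\bm F$ are the spin-1 matrices, $\rho=\Psi^\dagger\Psi$, and $\bm M=\Psi^\dagger\bm F\Psi$. The interaction is the rotationally invariant one \cite{Ho}. It consists of the diagonal terms written in Ref.~\cite{Xu} and the spin-exchange terms. We assume $c_2\le0$, as for $^{87}$Rb, and $g=c_0+c_2>0$.

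Let $\Phi>0$ be the ground state of the scalar GPE with coupling $g$, and let $\zeta_\pm=(1,\pm\sqrt2,1)^{\rm T}/2$, so that $F_x\zeta_\pm=\pm\zeta_\pm$. The initial state is $\Phi(x)\zeta_+$ and the target is $\Phi(x-d)\zeta_-$. Both are stationary when $\alpha=0$. The control $\alpha$ is continuously differentiable on $[0,t_f]$ and vanishes at both ends, and $x_0$ is continuous with $x_0(0)=0$ and $x_0(t_f)=d$. Both are held fixed after $t_f$. The fidelity is
\begin{equation}
\mathcal F(t)=|\langle\Phi(x-d)\zeta_-|\Psi(t)\rangle|^2 .
\end{equation}

We first separate the classical motion. Define $x_c$, $p_c$, and a spin rotation $U$ by the auxiliary equations
\begin{equation}
\begin{gathered}
\dot x_c=p_c+\alpha n_x,\qquad \dot p_c=x_0-x_c,\\
i\dot U=(\alpha p_cF_z+\Omega F_x)U,
\end{gathered}
\label{aux}
\end{equation}
where $U^\dagger F_zU=n_xF_x+n_yF_y+n_zF_z$, $x_c(0)=p_c(0)=0$, and $U(0)=1$. Up to a global phase, the substitution $\Psi=e^{ip_cx}U\psi(x-x_c,t)$ gives exactly
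\begin{equation}
i\partial_t\psi=\Big[\frac{p^2+x^2}{2}+pB(t)+c_0\rho+c_2\bm M\cdot\bm F\Big]\psi .
\label{frame}
\end{equation}
From here on $\rho$ and $\bm M$ refer to $\psi$, and
\begin{equation}
B=A_yF_y+A_zF_z+\alpha n_x(F_x-1),
\end{equation}
with $\bm A=(A_y,A_z)=\alpha\bm n$ and $\bm n=(n_y,n_z)$. Note that $\zeta_+^\dagger B\zeta_+=0$. By a \emph{protocol} we mean a pair of controls satisfying the boundary conditions
\begin{equation}
x_c(t_f)=d,\quad p_c(t_f)=0,\quad U(t_f)\zeta_+\propto\zeta_- .
\label{BC}
\end{equation}

Next, we introduce the TF radius $R$ through $g=2R^3/3$, and put
\begin{equation}
\xi=\frac xR,\quad \varrho(\xi)=\frac34(1-\xi^2)_+,\quad \rho_{\rm TF}=\frac{\varrho}{R},
\end{equation}
where $y_+=\max(y,0)$. The density modes of this cloud are the Legendre polynomials $P_k(\xi)$, with frequencies $\omega_k=\sqrt{k(k+1)/2}$ \cite{Menotti}. For $k=2,4,\dots$, consider the linear system
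\begin{equation}
\begin{gathered}
\dot a_k=b_k+\bm A\cdot\bm m_k,\qquad \dot b_k=-\omega_k^2a_k,\\
\dot{\bm m}_k=\tfrac32\bm A+b_k\bm A^\perp ,
\end{gathered}
\label{modes}
\end{equation}
with zero initial data and $\bm A^\perp=(A_z,-A_y)$. The three variables are rescaled moments of the density, the current, and the transverse magnetization. They define the phase
\begin{equation}
\theta(\xi,t)=\sum_{k=2,4,\dots}\frac{2k+1}{3\omega_k^2}\,b_k(t)P_k(\xi).
\label{theta}
\end{equation}
The Appendix proves the following statement, where $\|\cdot\|$ is the $L^2$ norm.

\textit{On any bounded time interval and for all large $R$, the solution of Eq.~\eqref{frame} satisfies}
\begin{gather}
1-\langle\psi|F_x|\psi\rangle\le C\,R^{-2}\ln R ,\label{pol}\\
\min_\vartheta\big\|\psi-e^{i\vartheta}\sqrt{\rho_{\rm TF}}\,e^{i\theta}\zeta_+\big\|\le CR^{-1/10}.\label{limit}
\end{gather}
\textit{The constant $C$ depends only on the interval and on bounds for $B$ and $\dot B$.}

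In particular, $\|\Phi-\sqrt{\rho_{\rm TF}}\|\to0$. For any protocol and $t\ge t_f$, it follows that
\begin{equation}
\lim_{R\to\infty}\mathcal F(t)=\mathcal F_\infty(t)=\Big|\int_{-1}^1\varrho\,e^{i\theta}d\xi\Big|^2 .
\label{Finf}
\end{equation}
We call the protocol \emph{exact} if $\mathcal F_\infty(t)=1$ for all $t\ge t_f$. Nothing is lost by imposing Eq.~\eqref{BC}. Indeed, if $p_c(t)\ne0$, the factor $e^{ip_cx}$ makes the overlap vanish as $R\to\infty$. Exactness therefore forces $p_c=0$ for all $t\ge t_f$, hence $x_c=d$, and it clearly forces the spin condition.

Equation~\eqref{pol} shows that strong repulsion keeps the cloud polarized, so that every protocol flips the spin perfectly in the limit. The remaining error consists of phonons. By Eq.~\eqref{modes}, the amplitude $z_k=a_k+ib_k/\omega_k$ is
\begin{equation}
z_k(t)=\int_0^te^{-i\omega_k(t-t')}\bm A\cdot\bm m_k\,dt' .
\label{z}
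\end{equation}
If $z_k(t_f)=0$ for all even $k\geq2$, then $\theta=0$ after $t_f$. The protocol is then exact, and $1-\mathcal F=O(R^{-1/5})$.

We shall use Ingham's inequalities \cite{Ingham}. If real frequencies $\nu$ are separated by at least $\Delta$, then on any bounded interval $I$
\begin{equation}
C_1\sum|c_\nu|^2\le\int_I\Big|\sum c_\nu e^{i\nu t}\Big|^2dt\le C_2\sum|c_\nu|^2 ,
\label{ingham}
\end{equation}
with $C_1>0$ when $|I|>2\pi/\Delta$. By duality, the moments $\int_Ive^{i\nu t}dt$ of any $v\in L^2(I)$ are square summable. For $|I|>2\pi/\Delta$, they can be prescribed arbitrarily in $\ell^2$. Since $\omega_2=\sqrt3$ and $d\omega_k/dk>1/\sqrt2$, the set $\{0,\pm\omega_2,\pm\omega_4,\dots\}$ admits $\Delta=\sqrt2$, for which $2\pi/\Delta=t_c$.

\section{INVERSE ENGINEERING}
\label{inverse}

\subsection{Fast transport with spin flip}

We begin with $\Omega=0$. Then $B=\alpha F_z$, and Eqs.~\eqref{aux} and \eqref{BC} reduce to $x_0=x_c+\ddot x_c$, the usual boundary conditions on $x_c$, and
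\begin{equation}
\int_0^{t_f}\alpha\dot x_c\,dt=\pi \pmod{2\pi}.
\label{flip}
\end{equation}
The constant in Eq.~\eqref{limit} is now independent of $x_0$, so $d$ may even grow with $R$. Introduce the spin-dependent displacement and its square,
\begin{equation}
s(t)=\int_0^t\alpha\,dt',\qquad G=s^2 .
\end{equation}
Equation~\eqref{modes} gives $\bm A\cdot\bm m_k=3\dot G/4$, so one function drives all the modes. Thus, \textit{a protocol with $\Omega=0$ is exact if and only if}
\begin{equation}
\int_0^{t_f}\dot G(t)\,e^{i\omega_kt}dt=0,\qquad k=2,4,6,\dots
\label{moments}
\end{equation}
Sufficiency follows from Eq.~\eqref{z}. For necessity, integrate Eq.~\eqref{z} by parts and use Eq.~\eqref{ingham}. This shows that $b_k(t)$ is square summable in $k$ for $t\ge t_f$, so the series \eqref{theta} converges uniformly and $\theta$ is continuous. Then $\mathcal F_\infty=1$ makes $\theta$ constant in $\xi$, which gives $b_k(t)=0$ for all $t\ge t_f$ and hence $z_k(t_f)=0$.

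To satisfy these infinitely many conditions with $G\ge0$, we use the kernel
\begin{equation}
K(v)=\int_{|v|}^{\pi/2}J_0\Big(\tfrac12\sqrt{y^2-v^2}\Big)\frac{\sin y}{2\sqrt{\cos y}}\,dy
\label{K}
\end{equation}
for $|v|\le\pi/2$, and $K=0$ otherwise. The argument of the Bessel function is at most $\pi/4$, so $0.85\sqrt{\cos v}\le K(v)\le\sqrt{\cos v}$. Put $\mu=\sqrt{2z^2+1/4}$. The tabulated integral \cite{GR}
\begin{equation}
\int_0^yJ_0\Big(\tfrac12\sqrt{y^2-v^2}\Big)\cos(\sqrt2zv)\,dv=\frac{\sin\mu y}{\mu},
\end{equation}
an integration by parts, and Cauchy's beta integral \cite{GR} yield
\begin{align}
\int_0^{\pi/2}\!K(v)\cos(\sqrt2zv)\,dv&=\int_0^{\pi/2}\!\sqrt{\cos y}\,\cos(\mu y)\,dy\nonumber\\
&=\frac{2^{-3/2}\pi\,\Gamma(3/2)}{\Gamma(\frac54+\frac\mu2)\Gamma(\frac54-\frac\mu2)} .
\label{Khat}
\end{align}
At $z=\omega_k$ we have $\mu=k+1/2$. The last gamma function becomes $\Gamma(1-k/2)$, so the expression vanishes for every even $k\ge2$.

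For any $\tau>0$, we smooth the kernel as
\begin{equation}
f_\tau(t)=\int_0^\tau K\Big(\frac{t-t'}{\sqrt2}-\frac\pi2\Big)\,t'^3(\tau-t')^3\,dt' .
\label{ftau}
\end{equation}
This function is $C^2$, positive on $(0,t_c+\tau)$, and zero elsewhere. Being a convolution, it inherits the Fourier zeros at the frequencies $\omega_k$ with even $k\geq2$. Near either end of its support, $K$ is the square root of the distance to that end times a positive analytic function. The same then holds for $f_\tau$, with the power $9/2$ in place of $1/2$.

Given $t_f>t_c$, we take $\tau=t_f-t_c$ and impose $\dot G=\kappa^2f_\tau$. The SOC strength is then
\begin{equation}
\alpha(t)=\frac{\kappa\,f_\tau(t)}{2\sqrt{\int_0^tf_\tau\,dt'}} .
\label{pulse}
\end{equation}
It behaves as $t^{7/4}$ near $t=0$, is $C^1$, and vanishes at $t_f$. Because $\alpha$ is not constant, the two linear conditions $\int\dot x_c\,dt=d$ and Eq.~\eqref{flip} can be met by a smooth $\dot x_c$ supported in $(0,t_f)$, for any $d$ and any $\kappa\ne0$. For $d\neq0$ one may also keep the familiar trajectory $x_c=d(10r^3-15r^4+6r^5)$, with $r=t/t_f$, and fix $\kappa$ from Eq.~\eqref{flip}.

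Consequently, \textit{the pulse \eqref{pulse} gives an exact protocol for every $t_f>t_c$.} Its shape depends on neither $c_0$ nor $c_2$.

\subsection{Minimal time}

We now show that \textit{no protocol with $\Omega=0$ and $t_f<t_c$ is exact.} Consider the entire function
\begin{equation}
\hat f(z)=\int_0^{t_f}\dot G(t)\,e^{iz(t-t_f/2)}dt .
\end{equation}
It is not identically zero, since $\dot G\equiv0$ would give $\alpha\equiv0$, contrary to Eq.~\eqref{flip}. It also satisfies $|\hat f(z)|\le Ce^{t_f|{\rm Im}\,z|/2}$. If $N(r)$ counts its zeros in $|z|\le r$, Jensen's formula gives
\begin{equation}
\int_1^r\frac{N(r')}{r'}\,dr'\le\frac{t_f}{\pi}\,r+O(\ln r).
\end{equation}
For an exact protocol, $\hat f$ vanishes at $\pm\omega_{2l}$, and $\omega_{2l}=\sqrt2\,l+O(1)$. Hence $N(r)\ge\sqrt2\,r-O(1)$, and letting $r\to\infty$ yields $t_f\ge\sqrt2\pi$.

The threshold is the time that sound takes to cross the cloud, $t_c=\int_{-R}^Rdx/\sqrt{g\rho_{\rm TF}}$. For the frequency $\omega=2\pi\times250$ Hz used in Ref.~\cite{Xu}, it is $2.8$ ms. The threshold concerns exact cancellation at a given SOC strength. If $\alpha$ is multiplied by a small factor $\gamma$ and the trap is moved faster to preserve Eq.~\eqref{flip}, then $\theta\propto\gamma^2$. Below $t_c$ the limiting infidelity can therefore be reduced as $\gamma^4$, although it cannot be removed.

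\section{COMPARISON WITH PROTOCOLS FOR THE IDEAL GAS}
\label{compare}

Firstly, we examine the polynomial pulses of the kind used in Ref.~\cite{Xu}, still with $\Omega=0$. By Eq.~\eqref{pol} they flip the spin perfectly in the TF limit. However, \textit{no polynomial $\alpha$ is exact, whatever its degree and duration.}

To see this, suppose that $\dot G$ is a nonzero polynomial. Repeated integration by parts turns Eq.~\eqref{moments} into $e^{i\omega_kt_f}=Q(\omega_k)$ for all large even $k$, with $Q$ rational. Since $|Q(\infty)|=1$ and $\omega_{k+2}-\omega_k\to\sqrt2$, we get $e^{i\sqrt2t_f}=1$. Now $\sqrt{\omega_k^2+1/8}=(k+1/2)/\sqrt2$, so $\exp(it_f\sqrt{\omega_k^2+1/8})$ takes the same value for all even $k$. The function
\begin{equation}
\exp\big[it_f\big(z-\sqrt{z^2+1/8}\big)\big]
\end{equation}
is analytic at infinity and agrees with a constant multiple of $Q$ at all these $\omega_k$. It must then be rational. This is impossible, because its logarithmic derivative is not rational.

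Secondly, exactness at strong interaction need not cost exactness at zero interaction. For $c_0=c_2=0$, the Magnus series of Eq.~\eqref{frame} in the interaction picture stops at second order. The propagator is a spin-dependent displacement, proportional to $\int\alpha e^{it}dt$, times $e^{i\phi_2F_z^2}$, where
\begin{equation}
\phi_2=\frac12\int_0^{t_f}\!dt\int_0^t\!dt'\,\alpha(t)\alpha(t')\sin(t-t').
\end{equation}
For spin 1/2 this phase is global. For spin 1 it is not, and we require $\phi_2\in2\pi\mathbb Z$. Take $0<\tau<2\pi-t_c$ and
\begin{equation}
s(t)=\kappa\Big[\sqrt{f_\tau(t)}-\sqrt{f_\tau(t-2\pi)}\Big],\qquad\alpha=\dot s .
\end{equation}
The function $s$ is $C^2$, since each term vanishes with the power $9/4$ at its ends. The two terms have disjoint supports, so $G=\kappa^2[f_\tau(t)+f_\tau(t-2\pi)]$ satisfies Eq.~\eqref{moments}. Their shift by one trap period gives $\int\alpha e^{it}dt=0$. Since $\phi_2\propto\kappa^2$, some $\kappa\ne0$ makes $\phi_2$ a multiple of $2\pi$. Finally, $\dot x_c$ is chosen from the two linear conditions as before.

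Thus, \textit{for every $t_f>(2+\sqrt2)\pi$, one and the same protocol has unit fidelity for the ideal gas and in the TF limit.}

\section{TRANSVERSE ZEEMAN POTENTIAL}
\label{zeeman}

For $\Omega\neq0$ the direction of $\bm A$ rotates. The last term in Eq.~\eqref{modes} then feeds each phonon back into its own drive. Nevertheless, \textit{an exact protocol exists for every $\Omega$, every $d$, and every $t_f>t_c$.}

Fix $t_1\in(t_c,t_f)$. We shall flip the spin without leaving phonons during $[0,t_1]$. On $[t_1,t_f]$ we set $\alpha=0$ and move $x_c$ smoothly to $d$, which changes neither the spin direction nor the amplitudes $|z_k|$.

\subsection{Spin trajectory}

Write $U=e^{-i\varphi F_z}e^{-i\lambda F_y}e^{-i\chi F_x}$, and let $\delta=\alpha p_c$ be the Doppler detuning. The last of Eqs.~\eqref{aux} becomes
\begin{equation}
\begin{gathered}
\dot\lambda=-\Omega\sin\varphi,\qquad\dot\chi=\Omega\cos\varphi/\cos\lambda,\\
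\delta=\dot\varphi-\Omega\tan\lambda\cos\varphi ,
\end{gathered}
\label{euler}
\end{equation}
and $\bm n=\cos\lambda\,(\sin\chi,\cos\chi)$. We prescribe $\varphi$ and read off $\delta$.

Let $\tau_0$ be small. On $[0,t_1-\tau_0]$ take $\varphi=2\pi l\sigma(t)$, where $l$ is an integer and $\sigma$ is a smooth step from 0 to 1. We choose $\sigma$ constant within $\tau_0$ of both ends, with $\dot\sigma>0$ in between and $\sigma(t_1-\tau_0-t)=1-\sigma(t)$. By this symmetry, $\sin\varphi$ integrates to zero. On the last interval of length $\tau_0$, increase $\varphi$ smoothly by $\pi$, keeping it constant near both ends. An overshoot to $2\pi l+3\pi/2$, held for a suitable time, makes $\sin\varphi$ integrate to zero there too.

It follows that $\lambda(t_1)=0$, that $U(t_1)\zeta_+\propto\zeta_-$, and that $\delta$ is smooth with compact support in $(0,t_1)$. By the Riemann-Lebesgue lemma, $\sup_t|\int_0^te^{i\varphi}dt'|\le3\tau_0+o(1)$ as $l\to\infty$. For small $\tau_0$ and large $l$, Eq.~\eqref{euler} therefore gives $|\lambda|,|\chi|\le\pi/6$, and so
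\begin{equation}
\bm n(t)\cdot\bm n(t')\ge3/8\quad\text{for all }t,t'\in[0,t_1].
\label{cone}
\end{equation}
Any $C^1$ pulse $\alpha$ that is positive on $(0,t_1)$ realizes this same spin trajectory, if we set
\begin{equation}
p_c=\frac\delta\alpha,\quad x_c=\int_0^t(p_c+\alpha n_x)\,dt',\quad x_0=x_c+\dot p_c .
\label{recon}
\end{equation}
It remains to choose $\alpha$.

\subsection{Cancellation without feedback}

Let $H_0^2(I)$ denote the real functions with two square-integrable derivatives on $I$ that vanish at both ends together with their first derivative. Choose $\tau_1>0$ so that $I=[2\tau_1,t_1-2\tau_1]$ is longer than $t_c$. The map
\begin{equation}
\mathcal Lh=\Big(\int\ddot h\,e^{i\omega_kt}dt\Big)_{k=2,4,\dots}
\end{equation}
from $H_0^2(I)$ to $\ell^2$ has a bounded right inverse. Indeed, Eq.~\eqref{ingham} supplies a real $v\in L^2(I)$ with the prescribed moments and $\int v\,dt=0$. Subtracting a multiple of $\dot f_\tau$, translated into $I$ with $\tau$ small, preserves these conditions and gives $\int tv\,dt=0$. Then $v=\ddot h$ with $h\in H_0^2(I)$.

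For a pulse $\bar\alpha$, define $\bm w=\int_0^t\bar\alpha\bm n\,dt'$ and
\begin{equation}
f=\frac{d}{dt}|\bm w|^2=2\bar\alpha\,\bm n\cdot\bm w ,
\label{f}
\end{equation}
which generalizes $\dot G$. We construct $f$ first and recover $\bar\alpha$ from it.

The pulse $\bar\alpha=t^2$ gives a smooth function \eqref{f}, positive for $t>0$ by Eq.~\eqref{cone}. Multiply it by a smooth nonnegative cutoff that equals 1 on $[0,\tau_1]$ and 0 beyond $2\tau_1$, and call the result $f^{(0)}$. Choose $f^{(1)}\in H_0^2(I)$ with $\mathcal Lf^{(1)}=-\mathcal Lf^{(0)}$. With $\tau=t_1-t_c-\tau_1$, put
\begin{equation}
f=f^{(0)}+f^{(1)}+\Lambda f_\tau(t-\tau_1)+h,\qquad h\in H_0^2(I).
\end{equation}
Then $\mathcal Lf=\mathcal Lh$. Since $f_\tau(t-\tau_1)$ has a positive minimum on $I$, we can fix $\Lambda$ so large that $f>0$ on $(0,t_1)$ for all small $h$.

Now keep $\bar\alpha=t^2$ on $[0,\tau_1]$, and for $t\ge\tau_1$ solve
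\begin{equation}
\dot{\bm w}=\bar\alpha\bm n,\qquad\bar\alpha=\frac{f}{2\bm n\cdot\bm w}.
\end{equation}
Along the solution $\bar\alpha\ge0$, so Eq.~\eqref{cone} gives $\bm n\cdot\bm w\ge\tau_1^3/8$. The solution thus exists up to $t_1$. The pulse $\bar\alpha$ is positive on $(0,t_1)$, belongs to $H_0^2(0,t_1)\subset C^1$, and depends smoothly on $h$ in that space.

\subsection{Cancellation with feedback}

Take $\alpha=\gamma\bar\alpha$ with $\gamma>0$, and write
\begin{equation}
\bm A\cdot\bm m_k=\tfrac34\gamma^2f_k,\qquad b_k=\tfrac34\gamma^2\beta_k .
\end{equation}
Integrating the last of Eqs.~\eqref{modes}, and integrating Eq.~\eqref{z} by parts, we obtain
\begin{equation}
f_k=f+\gamma^2\mathcal V\beta_k,\qquad\beta_k=-f_k+\mathcal C_k\dot f_k ,
\label{volterra}
\end{equation}
where
\begin{align}
\mathcal Vv(t)&=\bar\alpha(t)\bm n(t)\cdot\int_0^t\bar\alpha\,\bm n^\perp v\,dt',\\
\mathcal C_kv(t)&=\int_0^t\cos[\omega_k(t-t')]\,v(t')\,dt' .
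\end{align}
Since $\bm n\cdot\bm n^\perp=0$, differentiating $\mathcal Vv$ twice produces no derivative of $v$. Hence $\mathcal V$ is bounded from $L^2$ to $H_0^2(0,t_1)$, and it is quadratic in $\bar\alpha$. Moreover, $\|\mathcal C_kv\|\le t_1\|v\|$, and Eq.~\eqref{ingham} gives $\sum_k\|\mathcal C_kv\|^2\le C\|v\|^2$.

We split $f_k=f_\infty+e_k$ and solve Eq.~\eqref{volterra} in the form
\begin{equation}
\begin{aligned}
f_\infty&=f-\gamma^2\mathcal Vf_\infty,\\
e_k&=\gamma^2\mathcal V\big(-e_k+\mathcal C_k\dot e_k+\mathcal C_k\dot f_\infty\big).
\end{aligned}
\end{equation}
By the bounds just given, the terms proportional to $\gamma^2$ define a bounded operator on the space of $(f_\infty,(e_k))$ with $f_\infty\in H_0^2$ and $\sum_k\|e_k\|_{H^2}^2<\infty$. For small $\gamma$, the Neumann series gives a solution that depends smoothly on $(\gamma,h)$. Consequently,
\begin{equation}
\mathcal Z(\gamma,h)=\Big(\int_0^{t_1}\ddot f_k\,e^{i\omega_kt}dt\Big)_{k=2,4,\dots}
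\end{equation}
is a smooth map into $\ell^2$. Here we use Eq.~\eqref{ingham} for $f_\infty$ and the Cauchy-Schwarz inequality for $e_k$.

At $\gamma=0$ we have $\mathcal Z(0,h)=\mathcal Lh$, which has a bounded right inverse. By the implicit function theorem, for every sufficiently small $\gamma>0$ there is a small $h$ with $\mathcal Z(\gamma,h)=0$. Two integrations by parts in Eq.~\eqref{z} then give $z_k(t_1)=0$ for all even $k\geq2$. The pulse $\alpha=\gamma\bar\alpha$, with the trap trajectory \eqref{recon}, is the required exact protocol. It is fixed before the limit $R\to\infty$ is taken.

\section{CONCLUSION}
\label{concl}

We have extended exact transport with spin flip from the ideal gas at zero transverse potential to the TF condensate at any transverse potential, without adding a control. Strong repulsion protects the spin, and the task becomes that of cancelling phonons. This is possible in any time longer than the sound-crossing time $\sqrt2\pi/\omega$. For $\Omega=0$ the pulse is explicit, and no shorter protocol is exact.

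Some limitations should be stated. The results hold within the one-dimensional GPE with $c_2\le0$, and exactness refers to $R\to\infty$. The exponent in Eq.~\eqref{limit} has not been optimized, and we give no numerical fidelities at finite $R$. For $\Omega\ne0$ the proof establishes existence, may require large trap velocities, and does not show that $t_c$ is minimal. Splitting a TF cloud requires displacements of order $R$ and is not covered here. These questions, together with the robustness of the pulse \eqref{pulse} against noise, are natural next steps.

\appendix
\section{Proof of the Thomas-Fermi limit}

We prove Eqs.~\eqref{pol} and \eqref{limit}. Write $\zeta=\zeta_+$ and $\psi=u\zeta+\eta$, with $\zeta^\dagger\eta=0$. The initial state is a Schwartz function. In one dimension, the energy bound below makes the solution global and preserves its smoothness and decay in $x$, which justifies the integrations by parts. Constants are independent of $R$, $c_2$, and $k$.

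\subsection{Energy and polarization}

Put $\tilde\rho=\rho-\rho_{\rm TF}$ and $W=(x^2-R^2)_+/2$. Since $x^2/2+g\rho_{\rm TF}=R^2/2+W$, the energy of Eq.~\eqref{frame} without the term $pB$ is a constant plus
\begin{equation}
\mathcal E=\int\Big[\frac{|\psi_x|^2}{2}+\frac{g\tilde\rho^2}{2}+W\rho+\frac{|c_2|}{2}(\rho^2-|\bm M|^2)\Big]dx .
\end{equation}
All four terms are nonnegative.

To bound $\mathcal E(0)$, use the normalized trial function proportional to $y/\sqrt{y+R^{-2}}$, where $y=(1-\xi^2)_+$. Its density is supported in $[-R,R]$ and differs from $\rho_{\rm TF}$ by $O(R^{-3})$, so its interaction term is $O(R^{-2})$. Its kinetic term is at most $CR^{-2}\int_{-1}^1d\xi/(y+R^{-2})$. Since $\Phi$ is the minimizer, $\mathcal E(0)\le CR^{-2}\ln R$.

If a matrix $Q$ satisfies $\zeta^\dagger Q\zeta=0$, then $\psi^\dagger Q\psi_x=\eta^\dagger Q\psi_x+u^*\zeta^\dagger Q\eta_x$. Integrating the second term by parts against a function $H(x)$ gives
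\begin{equation}
\Big|\int H\psi^\dagger Q\psi_xdx\Big|\le\|Q\|\,\|\eta\|\big(2\|H\|_\infty\|\psi_x\|+\|H_x\|_\infty\big).
\label{Qbound}
\end{equation}
Let $D=\langle1-F_x\rangle$, so that $\|\eta\|^2\le D$ and $D(0)=0$. The interaction conserves the total spin, and hence
\begin{equation}
\dot D=\langle ip[F_x,B]\rangle,\qquad\frac{d}{dt}\big(\mathcal E+\langle pB\rangle\big)=\langle p\dot B\rangle .
\end{equation}
Equation~\eqref{Qbound} applies to $B$, $\dot B$, and $[F_x,B]$, and bounds each of these expectation values by $C\sqrt{D\mathcal E}$. Therefore
\begin{equation}
\begin{gathered}
D\le C\int_0^t(D+\mathcal E)\,dt',\\
\mathcal E\le2\mathcal E(0)+CD+C\int_0^t(D+\mathcal E)\,dt' .
\end{gathered}
\end{equation}
Gr\"onwall's inequality gives $D+\mathcal E\le CR^{-2}\ln R$, which proves Eq.~\eqref{pol}. In particular,
\begin{equation}
\begin{gathered}
\|\psi_x\|+\|\eta\|\le CR^{-1}\sqrt{\ln R},\\
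\|\tilde\rho\|^2\le CR^{-5}\ln R,\qquad\int|\tilde\rho|\,dx\le CR^{-2}\sqrt{\ln R}.
\end{gathered}
\label{apriori}
\end{equation}
For the last bound, use the Cauchy-Schwarz inequality on $|x|\le2R$ and the term $W\rho$ outside.

\subsection{Mode amplitudes}

Let $j={\rm Im}\,\psi^\dagger\psi_x$, $\bm J={\rm Im}\,\psi^\dagger\bm F\psi_x$, and $\hat{\bm n}=(n_x,n_y,n_z)$. Equation~\eqref{frame} implies the exact balance laws
\begin{gather}
\rho_t+\partial_x(j+\psi^\dagger B\psi)=0,\label{cont}\\
j_t+\partial_x\big(\tfrac12g\rho^2-\tfrac14\rho_{xx}+\Pi\big)+x\rho=0,\label{mom}\\
\partial_tM_i+\partial_x\big(J_i+\tfrac12\psi^\dagger\{F_i,B\}\psi\big)=\alpha(\hat{\bm n}\times\bm J)_i,\label{spin}
\end{gather}
where $\Pi=|\psi_x|^2+{\rm Im}\,\psi^\dagger B\psi_x+|c_2|(\rho^2-|\bm M|^2)/2$. With $\epsilon=R^{-1}\ln R$, the bounds above give $\int|\Pi|\,dx\le C\epsilon$.

For $k\ge1$, let $h_k(\xi)$ be $P_k(\xi)$ times a fixed smooth cutoff in the variable $k^2(\xi^2-1)$, equal to 1 below $1/2$ and to 0 above 1. On the support, $|P_k|\le(|\xi|+\sqrt{(\xi^2-1)_+})^k\le C$. Markov's inequality for polynomials then gives $\|h_k^{(l)}\|_\infty\le C_lk^{2l}$. With primes denoting $\xi$ derivatives, define
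\begin{equation}
\begin{gathered}
\hat a_k=R^2\!\int h_k\tilde\rho\,dx,\qquad\hat b_k=R\!\int h_k'\,j\,dx,\\
\hat{\bm m}_k=R\!\int h_k'\,(M_y,M_z)\,dx .
\end{gathered}
\end{equation}

Since $|M_x-\rho|\le2|\eta|^2$, Eq.~\eqref{cont} gives
\begin{equation}
\dot{\hat a}_k=\hat b_k+\bm A\cdot\hat{\bm m}_k+O(k^2\epsilon).
\end{equation}

In Eq.~\eqref{mom}, expand $\rho=\rho_{\rm TF}+\tilde\rho$. The terms of order zero in $g\rho^2/2$ and $x\rho$ cancel, and $g\rho_{\rm TF}=R^2(1-\xi^2)_+/2$. Thus
\begin{align}
\dot{\hat b}_k={}&-R^2\!\int\big[\xi h_k'-\tfrac12(1-\xi^2)_+h_k''\big]\tilde\rho\,dx\nonumber\\
&+\int\Big[h_k''\big(\Pi+\tfrac12g\tilde\rho^2\big)-\frac{h_k''''\rho}{4R^2}\Big]dx .
\end{align}
By Legendre's equation, the first bracket equals $\omega_k^2h_k$ on $[-1,1]$. Outside, it differs from $\omega_k^2h_k$ by at most $Ck^4(\xi^2-1)$, which contributes at most $Ck^4\int W\rho\,dx$. Hence
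\begin{equation}
\dot{\hat b}_k=-\omega_k^2\hat a_k+O(k^8\epsilon).
\label{bdot}
\end{equation}

In Eq.~\eqref{spin} with $i=y,z$, we use $\zeta^\dagger\{F_i,B\}\zeta=A_i$. The flux then equals $A_i\rho_{\rm TF}/2$ up to $O(\epsilon)$ in $L^1$. Also, $\int P_k''\varrho\,d\xi=3\iota_k$, where $\iota_k=1$ for even $k\ge2$ and $\iota_k=0$ for odd $k$. Equation~\eqref{Qbound}, with $H=Rh_k'$ and $Q=F_x-1$, $F_y$, $F_z$, allows us to replace $\bm J$ on the right by $(j,0,0)$ at a cost $O(k^4\epsilon)$. We obtain
\begin{equation}
\dot{\hat{\bm m}}_k=\tfrac32\iota_k\bm A+\hat b_k\bm A^\perp+O(k^4\epsilon).
\end{equation}

Initially $\hat b_k=0$ and $\hat{\bm m}_k=0$. Applying Eq.~\eqref{bdot} to the stationary solution with $B=0$ shows that $\hat a_k(0)=O(k^8\epsilon)$. The moments therefore solve Eq.~\eqref{modes} up to these errors, with no source for odd $k$. We set $b_k=0$ for odd $k$.

To compare the solutions uniformly in $k$, use the variables $a_k$, $b_k/\omega_k$, and $\bm q_k=\bm m_k-a_k\bm A^\perp$. They obey
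\begin{equation}
\begin{gathered}
\dot a_k=b_k+\bm A\cdot\bm q_k,\qquad\dot b_k/\omega_k=-\omega_ka_k,\\
\dot{\bm q}_k=\tfrac32\iota_k\bm A-(\bm A\cdot\bm q_k)\bm A^\perp-a_k\dot{\bm A}^\perp .
\end{gathered}
\end{equation}
The frequency enters only through a rotation of $(a_k,b_k/\omega_k)$, which preserves the norm. Gr\"onwall's inequality then gives
\begin{equation}
|\hat b_k-b_k|\le Ck^9\epsilon .
\label{berr}
\end{equation}
It also bounds $a_k$, $\bm q_k$, and $\dot{\bm q}_k$ uniformly. Since $\bm A\cdot\bm m_k=\bm A\cdot\bm q_k$, one integration by parts in Eq.~\eqref{z} gives $|b_k|\le C$. The Legendre coefficients $\theta_k$ in Eq.~\eqref{theta} are thus $O(1/k)$, and the series converges in $L^2(-1,1)$.

\subsection{Phase}

Rescale $V(\xi)=\sqrt R\,\psi(R\xi)=v\zeta+N$, with $\zeta^\dagger N=0$. From now on, norms are taken in $\xi$. By Eq.~\eqref{apriori},
\begin{equation}
\begin{gathered}
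\|V'\|\le C\sqrt{\ln R},\qquad\|N\|\le CR^{-1}\sqrt{\ln R},\\
\big\||V|^2-\varrho\big\|\le CR^{-2}\sqrt{\ln R}.
\end{gathered}
\end{equation}
Apply the inequality $\|y\|_\infty^2\le\|y\|\|y'\|$ to $V$, to $N$, and to $|V|^2-\varrho$. This yields $\big||v|^2-\varrho\big|\le C\epsilon$ everywhere.

On the interval $S=\{1-\xi^2\ge R^{-1/2}\}$ we therefore have $|v|^2\ge\varrho/2$ for large $R$. We may write $v=|v|e^{i\Theta}$ on $S$, and extend $\Theta$ by constants to $[-1,1]$. Then
\begin{equation}
\int_{-1}^1\varrho\,\Theta'^2d\xi\le C\ln R,\qquad\int_{S^c}|V|^2d\xi\le\frac CR .
\label{dirichlet}
\end{equation}

In $\hat b_k=\int h_k'\,{\rm Im}(V^\dagger V')\,d\xi$ we now make three replacements. Dropping the region $S^c$ costs $O(k^2\sqrt\epsilon)$. Dropping $N$ costs $O(k^2\epsilon)$. Replacing $|v|^2$ by $\varrho$ costs $O(k^2\epsilon\ln R)$, because $\int_S|\Theta'|\,d\xi\le C\ln R$ by Eq.~\eqref{dirichlet} and the Cauchy-Schwarz inequality. Writing $\Theta=\sum_k\Theta_kP_k$, we find
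\begin{equation}
\hat b_k+O(k^2\sqrt\epsilon)=\int_{-1}^1\varrho P_k'\Theta'\,d\xi=\frac{3\omega_k^2}{2k+1}\Theta_k .
\end{equation}
Together with Eq.~\eqref{berr}, this gives $|\Theta_k-\theta_k|\le C(k^8\epsilon+k\sqrt\epsilon)$.

We use this estimate for $1\le k\le L$. For $k>L$ we use Eq.~\eqref{dirichlet} and $\theta_k=O(1/k)$. The result is
\begin{equation}
\|\Theta-\Theta_0-\theta\|_{L^2(-1,1)}^2\le C\Big(L^{16}\epsilon^2+L^2\epsilon+\frac{\ln R}{L^2}\Big).
\end{equation}
For $L=\lfloor R^{1/9}\rfloor$, the right side is $O(R^{-2/9}\ln^2R)$. The remaining differences between $V$ and $\sqrt\varrho\,e^{i\Theta}\zeta$ come from $N$, from $S^c$, and from $|v|-\sqrt\varrho$ on $S$. Each is $O(\sqrt\epsilon)$ in $L^2$. This proves Eq.~\eqref{limit}, with $\vartheta=\Theta_0$.

\end{document}
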